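\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\allowdisplaybreaks

\title{Nonlinearization of the Benjamin-Ono type bilinear equations:
the periodic case, global validity and breakdown}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu, Zhang, Zhang and Zhao [arXiv:2606.10396] nonlinearized bilinear equations of the
Benjamin-Ono type under assumptions on decay and on the zeros of the tau function.
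We extend their procedure to an equivalence that covers decaying, periodic and quasi-periodic
solutions. We then study when the assumption on zeros holds for Hietarinta's equation
$(iaD_x^3+D_x^2+iD_t)F\cdot F^*=0$.
For every $N$, we prove it for a family of $N$-phase solutions and give a necessary and sufficient
condition for it to hold uniformly for $N$-soliton solutions.
For arbitrary smooth periodic data, we solve the nonlinear equation by an explicit formula,
which also determines the lifespan. The nonlinearization is valid for all time if an operator
$|\partial_x|-w_0$ built from the data is nonnegative.
Explicit blow-up solutions show that the lower bound $0$ cannot be replaced by any negative number.
\end{abstract}

\section{Introduction}\label{sec-1}

In his search for integrable complex bilinear equations, Hietarinta \cite{Hie} considered the
Benjamin-Ono (BO) type $P(D_x,D_t)F\cdot F^*=0$, where $*$ is complex conjugation, and found
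\begin{equation}\label{bil}
(iaD_x^3+D_x^2+iD_t)F\cdot F^*=0,\qquad a\in\mathbb R .
\end{equation}
For $a=0$ this is the bilinear BO equation.
Nonlinear forms of Hietarinta's equations have recently been derived with Bell polynomials,
for the KdV and modified KdV types in \cite{ZLZ} and for the sine-Gordon, nonlinear Schr\"odinger
and BO types in \cite{LZZZ}. For the first four types the conversion is a local calculation.
For the BO type it is conditional: $F$ must be analytic and free of zeros in the upper half plane,
and $F_x/F$ must decay there. Under these assumptions, \cite{LZZZ} converts \eqref{bil} into
\begin{equation}\label{nl}
q_t-q_x^2+a(q_{xxx}-q_x^3)-(1+3aq_x)\cH[q_{xx}]=0,\qquad q=i\ln(F/F^*),
\end{equation}
where $\cH$ is the Hilbert transformation.
Remark 5.1 of \cite{LZZZ} leaves two problems open: to find solutions of \eqref{bil} that meet the
assumptions, and to treat the periodic case.

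We solve both problems, and we also address whether the assumption on zeros survives the time
evolution. The results are the following.
\begin{itemize}
\item For every $P$, the nonlinearization is a bijection between solution sets, in a class that
contains decaying, periodic and quasi-periodic solutions (Theorem \ref{th-eq}).
\item For every $N$, equation \eqref{nl} has smooth $N$-phase solutions (Theorem \ref{th-phase}).
The zeros of the $N$-soliton tau function with widths $y_j$ stay uniformly below the real axis
if and only if $y_j+y_l+6a>0$ for all $j\ne l$ (Theorem \ref{th-sol}).
\item The periodic initial value problem has an explicit solution formula.
If $w_0=q_x|_{t=0}+1/(3a)$ satisfies $|\partial_x|-w_0\ge0$ on antiperiodic functions, the solution
is global (Theorem \ref{th-ivp}). This lower bound is optimal. Below it, a zero can cross the real
axis, so that \eqref{nl} blows up while $F$ stays entire (Theorem \ref{th-blow}).
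\end{itemize}

The closest earlier results are these. Tau functions of the kind used below come from the BKP
hierarchy \cite{DJKM}, and algebraic solitons of Pfaffian type were studied by Matsuno \cite{Mat89}.
What we add to such formulae is the location of their zeros. For the multiphase solutions of the BO
equation this was done, by another method, by Dobrokhotov and Krichever \cite{DK}.
Our solution formula follows the strategy of G\'erard's formula for the BO equation \cite{Ger},
which has been extended to the BO hierarchy \cite{KLV,GH}. Those results use a self-adjoint Lax
operator on the Hardy space. Equation \eqref{nl} with $a\neq0$ lies outside that hierarchy. It does
not conserve the $L^2$ norm of $q_x$, and our Lax operator is symmetric for an indefinite form.
Tanaka \cite{Tan} proved local well-posedness for a family of third order equations that contains
ours, and global well-posedness for the member that belongs to the BO hierarchy
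(see also \cite{Gas}).

Section \ref{sec-2} collects notation and quoted results, and Section \ref{sec-3} proves the
equivalence. Section \ref{sec-4} treats multiphase and soliton solutions, and Section \ref{sec-5}
treats the periodic initial value problem. Section \ref{sec-6} lists what remains open.

\section{Preliminary}\label{sec-2}

Hirota's derivatives are
$D_x^jD_t^lF\cdot G=(\partial_x-\partial_{x'})^j(\partial_t-\partial_{t'})^lF(x,t)G(x',t')|_{x'=x,t'=t}$.
The binary Bell polynomial $\mathcal Y_{[jx,lt]}(v,u)$ arises from
$e^{-h}\partial_x^j\partial_t^le^h$ when derivatives of $h$ of odd order are replaced by those of
$v$, and derivatives of even order by those of $u$. One has \cite{GLNW}
\begin{equation}\label{bell}
(FG)^{-1}D_x^jD_t^lF\cdot G=\mathcal Y_{[jx,lt]}\big(\ln(F/G),\ln(FG)\big).
\end{equation}

Fix $1<p<\infty$. Let $\cX$ be the space of functions
\[
f(x)=\sum_\xi c_\xi e^{i\xi x}+h(x),\qquad
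\sum_\xi(1+|\xi|)^n|c_\xi|+\|\partial_x^nh\|_{L^p(\mathbb R)}<\infty\quad(n=0,1,\dots),
\]
with countably many real frequencies $\xi$. The decomposition is unique because $h$ vanishes at
infinity. We write $\langle f\rangle=c_0$ for the mean and define $\cH$ on $\cX$ as the Fourier
multiplier $i\sgn\xi$, with $\sgn0=0$. On $L^p(\mathbb R)$ and on $2\pi$-periodic functions,
$\cH[f]$ equals, respectively,
\[
\frac1\pi\,\mathrm{P.V.}\!\int_{\mathbb R}\frac{f(y)}{y-x}\,dy,\qquad
\frac1{2\pi}\,\mathrm{P.V.}\!\int_{-\pi}^{\pi}f(y)\cot\frac{y-x}{2}\,dy .
\]
A function $f\in\cX$ has a bounded analytic extension to $\im x>0$ exactly when its spectrum lies in
$[0,\infty)$, that is, when
\begin{equation}\label{PW}
\cH[f]=i(f-\langle f\rangle).
\end{equation}

We quote three known results. In them, $J$ runs over the subsets of $\{1,\dots,N\}$.

\begin{proposition}[\cite{DJKM}]\label{p-bkp}
Let $\eta_j=(p_j+p_j')x_1+(p_j^3+p_j'^3)x_3$ and
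\[
\tau=\sum_J\prod_{j\in J}c_je^{\eta_j}\prod_{j<l;\ j,l\in J}A_{jl},\qquad
A_{jl}=\frac{(p_j-p_l)(p_j-p_l')(p_j'-p_l)(p_j'-p_l')}{(p_j+p_l)(p_j+p_l')(p_j'+p_l)(p_j'+p_l')}.
\]
Let $\tilde\tau$ be the same sum with $c_j$ multiplied by
$\frac{(m-p_j)(m-p_j')}{(m+p_j)(m+p_j')}$. Then the BKP wave function
$\psi=e^{mx_1+m^3x_3}\tilde\tau/\tau$ satisfies
$\psi_{x_3}=\psi_{x_1x_1x_1}+6(\ln\tau)_{x_1x_1}\psi_{x_1}$. Equivalently,
$(D_{x_3}-D_{x_1}^3)(e^{mx_1+m^3x_3}\tilde\tau)\cdot\tau=0$.
\end{proposition}

\begin{proposition}[Lee and Yang \cite{LY}]\label{p-ly}
If $a_{jl}=a_{lj}\in[-1,1]$, then $\sum_J\prod_{j\in J}z_j\prod_{j\in J,\,l\notin J}a_{jl}\neq0$
whenever all $|z_j|<1$.
\end{proposition}

\begin{proposition}[Lieb and Sokal \cite{LS}]\label{p-ls}
Let $c\in\mathbb R$, $\lambda\ge0$ and $j\neq l$. If a polynomial $R(\zeta_1,\dots,\zeta_N)$ has no
zero in the region where all $\im\zeta_k>c$, then $(1-\lambda\partial_{\zeta_j}\partial_{\zeta_l})R$
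has no zero there or vanishes identically.
\end{proposition}

\section{The BO-type bilinear equations and nonlinearization}\label{sec-3}

\subsection{An equivalence}

Let $I$ be a time interval. We call a smooth, nowhere vanishing function $F$ on $\mathbb R\times I$
\emph{regular} if $F_x/F\in C^\infty(I;\cX)$ and $\re\langle F_x/F\rangle=0$. The last condition
only excludes exponential growth or decay of $|F|$. We call a regular $F$ \emph{admissible} if, for
each $t$, $F_x/F$ has a bounded analytic extension to $\im x>0$.
Thus a polynomial in $x$ is admissible exactly when its zeros lie in $\im x<0$. For real $\mu$ and a
polynomial $\Phi$ with $\Phi(0)\neq0$, the function $e^{-i\mu x/2}\Phi(e^{ix})$ is admissible exactly
when $\Phi$ has no zero in the closed unit disc.

We write $F=e^{(u-iq)/2}$ with real $u=\ln(FF^*)$ and $q=i\ln(F/F^*)$, where $q$ is defined
modulo $4\pi$.

\begin{proposition}\label{p-adm}
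A regular function $F$ is admissible if and only if $u_x=-\cH[q_x]$.
\end{proposition}

\begin{proof}
Put $f=2F_x/F=u_x-iq_x$ and recall that $\langle u_x\rangle=0$. The imaginary part of \eqref{PW} is
$-\cH[q_x]=u_x$. The real part is $\cH[u_x]=q_x-\langle q_x\rangle$, and it follows from the
imaginary part by applying $\cH$.
\end{proof}

\begin{theorem}\label{th-eq}
{\rm(i)} Let $P(X,T)=\sum c_{jl}X^jT^l$ be any polynomial. The relation $F=e^{(u-iq)/2}$ is a
bijection between the admissible solutions of $P(D_x,D_t)F\cdot F^*=0$ and the smooth real
solutions, with $q_x\in C^\infty(I;\cX)$ and $q$ taken modulo $4\pi$, of
\begin{equation}\label{gen}
\sum c_{jl}\,\mathcal Y_{[jx,lt]}(-iq,u)=0,\qquad u_x=-\cH[q_x].
\end{equation}
If $P$ has degree at most one in $T$, then \eqref{gen} reduces to one equation for $q$, and $q$
determines $F$ up to a positive factor depending on $t$. For \eqref{bil} this equation is \eqref{nl}.

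{\rm(ii)} Let $F$ be a regular solution of \eqref{bil} with $1+3aq_x\neq0$ on a dense set.
Then $q$ solves \eqref{nl} if and only if $F$ is admissible.
\end{theorem}

\begin{proof}
An admissible solution gives \eqref{gen} by \eqref{bell} and Proposition \ref{p-adm}.
Conversely, a solution of \eqref{gen} gives $2F_x/F=-\cH[q_x]-iq_x$, so $F$ is regular. It is
admissible by Proposition \ref{p-adm}, and it solves the bilinear equation by \eqref{bell}.
If $l\le1$, every derivative of $u$ in $\mathcal Y_{[jx,lt]}$ is a derivative of $u_x$, so $u$ can
be eliminated.

For any regular $F$, formula \eqref{bell} turns \eqref{bil} into
\[
q_t-q_x^2+a(q_{xxx}-q_x^3)+(1+3aq_x)u_{xx}=0 .
\]
This completes (i). It also shows that \eqref{nl} holds exactly when
$(1+3aq_x)(u_x+\cH[q_x])_x=0$. Since $u_x+\cH[q_x]$ has mean zero, (ii) follows.
\end{proof}

When $q_x=\sum_n\hat w_ne^{inx}$ is $2\pi$-periodic, integrating $2F_x/F=-\cH[q_x]-iq_x$ gives the
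inverse map explicitly:
\begin{equation}\label{inverse}
F=F_0(t)\exp\Big(-\frac i2\hat w_0x-\sum_{n\ge1}\frac{\hat w_n}{n}e^{inx}\Big).
\end{equation}

\subsection{A normal form}

For $a\neq0$ put
\begin{equation}\label{change}
m=-\frac1{3a},\qquad X=x+mt,\qquad s=at,\qquad G=e^{i(mX+m^3s)/2}F .
\end{equation}
We have $ia[D_s+im^3+(D_X+im)^3]=iaD_x^3+D_x^2+iD_t$. Hence \eqref{bil} is equivalent to
\begin{equation}\label{bilG}
(D_s+D_X^3)G\cdot G^*=0,
\end{equation}
and $G$ is admissible exactly when $F$ is. In terms of $w=i\partial_X\ln(G/G^*)=q_x+1/(3a)$, the
$x$-derivative of \eqref{nl} reads
\begin{equation}\label{w}
w_s+\big(w_{XX}-w^3-3w\cH[w_X]\big)_X=0 .
\end{equation}
Conversely, a solution of \eqref{w} determines $q$ up to a constant, since \eqref{nl} supplies $q_t$.

\section{Multiphase and soliton solutions}\label{sec-4}

\subsection{Multiphase solutions}

Soliton tau functions can be read as Ising partition functions (see e.g.\ \cite{LSp}). We use this
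reading to locate their zeros. Let $a\ne0$, keep the notation \eqref{change}, and choose
\begin{equation}\label{order}
0<\beta_1<\alpha_1<\dots<\beta_N<\alpha_N,\qquad\text{with}\quad m>\alpha_N\quad\text{or}\quad
-\beta_1<m<0 .
\end{equation}
Put $k_j=\alpha_j-\beta_j$ and $\theta_j=k_jX+(\alpha_j^3-\beta_j^3)s+\theta_j^{(0)}$ with real
$\theta_j^{(0)}$. For $p_j=\alpha_j$ and $p_j'=-\beta_j$, the constants in Proposition \ref{p-bkp}
become
\begin{align}
A_{jl}&=\Big(1+\frac{k_jk_l}{(\alpha_j-\beta_l)(\beta_j-\alpha_l)}\Big)
\Big(1+\frac{k_jk_l}{(\alpha_j+\alpha_l)(\beta_j+\beta_l)}\Big),\label{Ajl}\\
\rho_j^2&:=\frac{(m-\alpha_j)(m+\beta_j)}{(m+\alpha_j)(m-\beta_j)}
=1-\frac{2mk_j}{(m+\alpha_j)(m-\beta_j)}.\label{rho}
\end{align}
By \eqref{order}, $A_{jl}>1$ and we can take $0<\rho_j<1$. Define
\[
Z(z)=\sum_J\prod_{j\in J}z_j\prod_{j\in J,\,l\notin J}A_{jl}^{-1/2},\qquad
\Theta=\theta_1+\dots+\theta_N .
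\]

\begin{theorem}\label{th-phase}
The function $F=e^{-i\Theta/2}Z(\rho_1e^{i\theta_1},\dots,\rho_Ne^{i\theta_N})$ is an admissible
solution of \eqref{bil} for all $t$. It therefore gives a global smooth solution of \eqref{nl}.
The function $q_x$ is quasi-periodic, and it is periodic in $x$ if the $k_j$ are commensurable.
\end{theorem}

\begin{proof}
With $d_j=\prod_{l\ne j}A_{jl}^{-1/2}$ we have
\begin{equation}\label{Ztau}
Z(z)=\sum_J\prod_{j\in J}d_jz_j\prod_{j<l;\ j,l\in J}A_{jl}.
\end{equation}
Put $\phi=mX+m^3s$. Proposition \ref{p-bkp} with $x_1=iX$ and $x_3=is$ gives
\[
(D_s+D_X^3)\big(e^{i\phi}Z(\rho e^{i\theta})\big)\cdot Z(\rho^{-1}e^{i\theta})=0 .
\]
Replacing $J$ by its complement shows that $Z(z)=z_1\cdots z_NZ(1/z)$. Hence
$Z(\rho^{-1}e^{i\theta})$ is a constant multiple of $e^{i\Theta}Z(\rho e^{i\theta})^*$.
A bilinear equation is preserved when both factors are multiplied by the exponential of the same
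linear function. Multiplying by $e^{-i(\phi+\Theta)/2}$ gives \eqref{bilG} for $G=e^{i\phi/2}F$.

By Proposition \ref{p-ly}, $\ln Z$ is analytic in the open unit polydisc. Therefore
$\ln Z(\rho e^{i\theta})=\sum_{n\in\mathbb Z_{\ge0}^N}b_ne^{in\cdot\theta}$ with exponentially
decaying $b_n$. All frequencies $n\cdot k$ are nonnegative, and
$\langle F_x/F\rangle=-\frac i2\sum k_j$. Thus $F$ is admissible, and Theorem \ref{th-eq} applies.
\end{proof}

\subsection{Soliton solutions}

For real weights $\omega=(\omega_{jl})$ we introduce the matching polynomial
\[
\cM_\omega(\zeta)=\prod_{j<l}(1-\omega_{jl}\partial_{\zeta_j}\partial_{\zeta_l})\,\zeta_1\cdots\zeta_N
=\sum_\Gamma\prod_{\{j,l\}\in\Gamma}(-\omega_{jl})\prod_{j\text{ not covered by }\Gamma}\zeta_j ,
\]
where $\Gamma$ runs over the sets of disjoint pairs in $\{1,\dots,N\}$.

\begin{theorem}\label{th-sol}
Let $a\in\mathbb R$, let $y_1,\dots,y_N>0$ be distinct, and let $x_1,\dots,x_N\in\mathbb R$. Then
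\begin{equation}\label{Nsol}
F=\cM_\omega(\zeta),\qquad \zeta_j=i+\frac{x-x_j+t/y_j}{y_j},\qquad
\omega_{jl}=\frac{4y_jy_l+6a(y_j+y_l)}{(y_j-y_l)^2},
\end{equation}
solves \eqref{bil}. The following statements are equivalent.
\begin{itemize}
\item[\rm(a)] There is $\epsilon>0$ such that the zeros of $F$ lie in $\im x\le-\epsilon$ for all
real $t,x_1,\dots,x_N$.
\item[\rm(b)] $y_j+y_l+6a>0$ for all $j\neq l$.
\end{itemize}
Under {\rm(b)}, $F$ meets the assumptions of \cite{LZZZ} and gives a global $N$-soliton solution
of \eqref{nl}.
\end{theorem}

\begin{proof}
\emph{The equation.} Suppose first that $a<0$ and $y_j=m/(m^2-\gamma_j^2)$ with
$0<\gamma_1<\dots<\gamma_N<m$. In Theorem \ref{th-phase} take $\alpha_j=\gamma_j+\varepsilon/2$,
$\beta_j=\gamma_j-\varepsilon/2$ and $\theta_j^{(0)}=\pi-\varepsilon x_j$.
From \eqref{Ajl} and \eqref{rho},
\begin{align*}
1+d_j\rho_je^{i\theta_j}&=-i\varepsilon y_j\zeta_j+O(\varepsilon^2),\\
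A_{jl}-1&=\frac{\varepsilon^2}{(\gamma_j-\gamma_l)^2}+\frac{\varepsilon^2}{(\gamma_j+\gamma_l)^2}
+O(\varepsilon^3)=\varepsilon^2y_jy_l\omega_{jl}+O(\varepsilon^3).
\end{align*}
Expand each $A_{jl}=1+(A_{jl}-1)$ in \eqref{Ztau}. This writes $Z$ as a sum over all sets $\Gamma$
of pairs. Each pair contributes $A_{jl}-1$, each covered index contributes $d_jz_j$, and each other
index contributes $1+d_jz_j$. A term is $O(\varepsilon^{N+1})$ unless its pairs are disjoint. Thus
\[
(-i\varepsilon)^{-N}Z(\rho e^{i\theta})\to y_1\cdots y_N\,\cM_\omega(\zeta),
\]
locally uniformly in complex $(x,t)$, while $\Theta\to N\pi$. So \eqref{Nsol} solves \eqref{bil} for
an open set of real parameters $(a,y)$. The left side of \eqref{bil} is rational in these
parameters, hence it vanishes for all of them.

\emph{{\rm(b)} implies {\rm(a)}.} If $a\ge0$, all $\omega_{jl}$ are positive. By
Proposition \ref{p-ls}, $\cM_\omega\ne0$ when all $\im\zeta_j>0$, which is the Heilmann-Lieb theorem
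\cite{HL}. Then (a) holds with $\epsilon=\min y_j$.

For $a<0$ some weights may be negative, and we compare them with other weights. Put $Y_j=y_j+3a$ and
$\omega^0_{jl}=4Y_jY_l/(Y_j-Y_l)^2$. As for the BO solitons \cite{Mat79}, $\cM_{\omega^0}$ is a
determinant:
\[
\cM_{\omega^0}(\zeta)=\det C,\qquad C_{jj}=\zeta_j,\qquad
C_{jl}=\frac{2iY_j}{Y_j-Y_l}=i+i\,\frac{Y_j+Y_l}{Y_j-Y_l}\quad(j\neq l).
\]
Indeed, a transposition contributes $-\omega^0_{jl}$ to $\det C$. The cycles on a fixed set of three
or more indices cancel. To see this, insert an index $k$ between consecutive indices $j,l$ of a
cycle on the remaining ones. The product of the factors $(Y_j-Y_l)^{-1}$ is then multiplied by
$(Y_j-Y_k)^{-1}-(Y_l-Y_k)^{-1}$, and these multipliers sum to zero around the cycle.

The Hermitian matrix $(C-C^\dagger)/(2i)$ is the sum of $\operatorname{diag}(\im\zeta_j-1)$ and the
matrix with all entries $1$. It is positive definite when all $\im\zeta_j>1$. Hence
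$\cM_{\omega^0}\neq0$ there, whatever the signs of the $Y_j$. Now (b) gives
\[
\omega_{jl}-\omega_{jl}^0=\frac{-6a(y_j+y_l+6a)}{(y_j-y_l)^2}>0 .
\]
Choose $\lambda>1$ such that $\lambda^2\omega_{jl}\ge\omega^0_{jl}$ for all pairs. Our polynomials
have degree one in each variable, so
\[
\cM_{\lambda^2\omega}=\prod_{j<l}\big(1-(\lambda^2\omega_{jl}-\omega^0_{jl})
\partial_{\zeta_j}\partial_{\zeta_l}\big)\cM_{\omega^0}.
\]
No factor changes the leading term $\zeta_1\cdots\zeta_N$. By Proposition \ref{p-ls},
$\lambda^N\cM_\omega(\zeta)=\cM_{\lambda^2\omega}(\lambda\zeta)\neq0$ when all
$\im\zeta_j>1/\lambda$. This is (a) with $\epsilon=(1-1/\lambda)\min y_j$.

\emph{{\rm(a)} implies {\rm(b)}.} Suppose that $y_1+y_2+6a\le0$. Then
\[
1+\omega_{12}=\frac{(y_1+y_2)(y_1+y_2+6a)}{(y_1-y_2)^2}\le0 .
\]
For $t=x_1=x_2=0$ and $x=i\eta$ we have
$\zeta_1\zeta_2-\omega_{12}=-(1+\eta/y_1)(1+\eta/y_2)-\omega_{12}$, which vanishes for some
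$\eta\ge0$. As $x_3,\dots,x_N\to\infty$, the quotient $F/(\zeta_3\cdots\zeta_N)$ tends to
$\zeta_1\zeta_2-\omega_{12}$ locally uniformly in $x$. By Hurwitz's theorem a zero of $F$ tends to
$i\eta$, so (a) fails.
\end{proof}

\begin{remark}
Let $N=2$ and $y_1+y_2+6a\le0$. Then $F$ is admissible for large $|t|$, but not when the two centres
coincide. Two smooth solitons of \eqref{nl} thus form a singularity in finite time.
\end{remark}

\section{The periodic initial value problem}\label{sec-5}

In this section we study \eqref{bilG} and \eqref{w}, and we write $(x,t)$ in place of $(X,s)$.
By scaling, we may take the period to be $2\pi$.

Local solutions are provided by \cite[Theorem 1.1]{Tan}. In our sign convention for $\cH$, it
concerns
\[
V_t-V_{xxx}+V^2V_x-c_1(V\cH[V_x])_x-c_2(\cH[VV_x])_x=0,\qquad c_1,c_2\in\mathbb R .
\]
For real periodic data in the Sobolev space $H^s$, $s\ge s_0>5/2$, there is a unique solution in
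$C([-T,T];H^s)$, where $T>0$ depends only on the $H^{s_0}$ norm of the data.
Equation \eqref{w} is the case $c_1=\sqrt3$, $c_2=0$, with $V(x,t)=-\sqrt3\,w(x,-t)$. (The BO
hierarchy has $c_1=c_2=\sqrt3/2$.) Each smooth real periodic $w_0$ therefore has a smooth solution
on a maximal interval $(T_-,T_+)$, and this solution continues as long as its $H^3$ norm is bounded.

\subsection{A Lax pair}

Let $\cE$ be the space of smooth functions with $f(x+2\pi)=-f(x)$. It has the Fourier basis
$e^{inx}$, $n\in\mathbb Z+\frac12$, the inner product $(f,h)=\langle fh^*\rangle$ and the norms
$\|f\|_s=\||\partial_x|^sf\|_{L^2}$. We write $H=i\sigma$ for the Hilbert transformation on $\cE$,
where $\sigma$ is the multiplier $\sgn n$. Then $H^2=-1$. Periodic functions act on $\cE$ by
multiplication, and a product such as $wHw$ is a composition of operators. With $g=\cH[w_x]$, define
\begin{equation}\label{LB}
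\begin{aligned}
&K_w=|\partial_x|-w,\qquad L=\sigma K_w=-i(\partial_x-Hw),\qquad B=HM,\\
&M=-w_{xx}+3gw+w_xHw-wHw_x-wHwHw .
\end{aligned}
\end{equation}
The operator $L$ is suggested by reading the Darboux transformation of the BKP hierarchy as a
relation between functions analytic in the two half planes. The BO Lax pair has a similar origin
\cite{Nak,BK}.

The operators $K_w$ and $M$ are symmetric. Hence $L$ is symmetric and $B$ is skew for the indefinite
form $\{f,h\}=(\sigma f,h)$.

\begin{proposition}\label{p-lax}
A smooth real periodic function $w$ solves \eqref{w} if and only if $L_t=[B,L]$.
\end{proposition}

\begin{proof}
Write $M_x=[\partial_x,M]$. The relation $L_t=[B,L]$ is equivalent to $w_t=M_x+MHw-wHM$. We have
\begin{align*}
M_x&=-w_{xxx}+3(gw)_x+w_{xx}Hw-wHw_{xx}-w_xHwHw-wHw_xHw-wHwHw_x,\\
MHw&=-w_{xx}Hw+3gwHw+w_xHwHw-wHw_xHw-wHwHwHw,\\
-wHM&=wHw_{xx}-3wHgw-wHw_xHw+wHwHw_x+wHwHwHw .
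\end{align*}
The sum is $-w_{xxx}+3(gw)_x+3w(gH-Hg-Hw_xH)w$. Tricomi's identity gives $gH-Hg-Hw_xH=w_x$.
On Fourier modes this identity reads
\[
\sgn k\,\big(\sgn(n+k)-\sgn n\big)+\sgn n\,\sgn(n+k)=1,\qquad
k\in\mathbb Z\setminus\{0\},\quad n\in\mathbb Z+\tfrac12 .
\]
The sum is therefore multiplication by $-(w_{xx}-w^3-3wg)_x$.
\end{proof}

Put $e_\pm=e^{\pm ix/2}$ and $\Lambda_\pm=i(L\mp\frac12)$. Let $\ell f=(f,e_+)=\{f,e_+\}$, and let
$S$ be multiplication by $e^{-ix}$.

\begin{proposition}\label{p-shift}
For every smooth real periodic $w$,
\begin{equation}\label{ids}
Be_+=\Lambda_+^3e_+,\qquad \ell B=\ell\Lambda_+^3,\qquad [S,B]=S\Lambda_+^3-\Lambda_-^3S .
\end{equation}
\end{proposition}

\begin{proof}
For an operator $R$ on $\cE$ we have $\Lambda_\pm Re_\pm=([\partial_x,R]-HwR)e_\pm$. Hence
\begin{equation}\label{powers}
\begin{aligned}
&\Lambda_\pm e_\pm=-Hwe_\pm,\qquad \Lambda_\pm^2e_\pm=-H(w_x-wHw)e_\pm,\\
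&\Lambda_\pm^3e_\pm=H(-w_{xx}+w_xHw+2wHw_x-wHwHw)e_\pm .
\end{aligned}
\end{equation}
Since $w_x$ has mean zero, $ge_+=Hw_xe_+$. Comparison with \eqref{LB} gives the first identity.
The second follows because $B$ and $\Lambda_+$ are skew for $\{\cdot,\cdot\}$.
In the same way, \eqref{powers} and $\{f,Hh\}=-i(f,h)$ give
\begin{equation}\label{left}
\ell w=i\ell\Lambda_+,\qquad \ell(w_x+wHw)=-i\ell\Lambda_+^2 .
\end{equation}
The commutator $[S,H]=2ie_-\ell$ has rank one, and
\[
R_0:=S\Lambda_+-\Lambda_-S=-[S,H]w=2e_-\ell\Lambda_+ .
\]
Using $i\ell M=\ell B$, \eqref{powers} and \eqref{left}, we obtain
\begin{align*}
[S,B]&=[S,H]M-Hw[S,H](w_x+wHw)+H(w_x-wHw)[S,H]w\\
&=R_0\Lambda_+^2+\Lambda_-R_0\Lambda_++\Lambda_-^2R_0=S\Lambda_+^3-\Lambda_-^3S.\qedhere
\end{align*}
\end{proof}

Along a solution, \eqref{ids} gives $\frac{d}{dt}\ell\varphi(L)e_+=\ell[B,\varphi(L)]e_+=0$ for
every polynomial $\varphi$. In particular, with $f_k=\Lambda_+^ke_+$, the quantities
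\begin{equation}\label{Jk}
I_k=(K_wf_k,f_k)=(-1)^k\,\ell L\Lambda_+^{2k}e_+,\qquad k=1,2,\dots,
\end{equation}
are conserved. The mean $\mu=\langle w\rangle$ is conserved as well.

\begin{proposition}\label{p-bound}
If a smooth solution of \eqref{w} is bounded in $L^2$ on a time interval, then it is bounded there
in every Sobolev norm.
\end{proposition}

\begin{proof}
All constants below are independent of $t$. The embedding $H^{1/4}\subset L^4$, its dual and
interpolation give
\[
\|\Lambda_+f\|_{-1/2}\le C\|f\|_{1/2},\qquad
|(wf,f)|\le C\|f\|_{1/4}^2\le\tfrac12\|f\|_{1/2}^2+C'\|f\|_{-1/2}^2 .
\]
By \eqref{Jk}, $\|f_k\|_{1/2}^2\le2I_k+C\|f_{k-1}\|_{1/2}^2$. By induction, every $f_k$ is bounded
in $H^{1/2}$. Now use
\[
we_+=Hf_1,\qquad (\partial_x-\tfrac i2)f_k=f_{k+1}+Hwf_k .
\]
Both $w$ and $f_k$ are bounded in $L^4$, so every $f_k$ is bounded in $H^1$. If every $f_k$ is
bounded in $H^j$ with $j\ge1$, then so are $w$ and $wf_k$, and hence every $f_k$ is bounded in
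$H^{j+1}$.
\end{proof}

\subsection{Explicit formula and global validity}

Let $L_0$ be the operator $L$ for the data $w_0$. It is the sum of the self-adjoint operator
$L'=-i\partial_x-\frac12(\sigma w_0+w_0\sigma)$ and the smoothing operator $-\frac12[\sigma,w_0]$.
For a real polynomial $\varphi$, the difference $\varphi(L_0)-\varphi(L')$ is then smoothing, and
the domain of $L'^k$ is $H^k$. By the bounded perturbation theorem, $i\varphi(L_0)$ generates a group
on every $H^k$. These groups preserve $\cE$, and they commute with $L_0$ and with each other.
We can thus define, for all real $t$,
\begin{equation}\label{formula}
W_n(t)=\Big(\big(e^{it(3L_0^2+1/4)}S\big)^n\big(\tfrac12-L_0\big)e_+,\ e_+\Big),
\qquad n=0,1,2,\dots
\end{equation}

\begin{theorem}\label{th-ivp}
Let $w=\sum_n\hat w_n(t)e^{inx}$ be the maximal solution of \eqref{w} with smooth real periodic
data $w_0$.
\begin{itemize}
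\item[\rm(i)] For $T_-<t<T_+$ and $n\ge0$ we have $\hat w_n(t)=\hat w_{-n}(t)^*=W_n(t)$.
\item[\rm(ii)] $T_+=\sup\{T>0:\ \sup_{0\le t\le T}\sum_n|W_n(t)|^2<\infty\}$, and likewise for $T_-$.
\item[\rm(iii)] If $|\partial_x|-w_0\ge0$ on $\cE$, then $w$ exists for all $t\in\mathbb R$ and is
bounded in every Sobolev norm. Consequently, the admissible datum associated with $w_0$ by
\eqref{inverse} extends to a solution of \eqref{bilG} that is admissible for all time.
\item[\rm(iv)] If $|\partial_x|-w_0>0$ on $\cE$, then $t\mapsto w(t)$ is almost periodic in every
Sobolev space.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We follow the scheme of \cite{Ger}. The operator $B(t)$ is bounded on every $H^k$, so $U_t=BU$,
$U(0)=\mathrm{Id}$ defines an invertible operator on $\cE$. It satisfies
\begin{equation}\label{U}
L(t)U=UL_0,\qquad \{Uf,Uh\}=\{f,h\}.
\end{equation}
In the rest of this step, $\Lambda_\pm$ are taken at $t=0$. Put $\tilde S=U^{-1}SU$. By \eqref{ids}
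and \eqref{U},
\[
(U^{-1}e_+)_t=-\Lambda_+^3U^{-1}e_+,\qquad (\ell U)_t=\ell U\Lambda_+^3,\qquad
\tilde S_t=\tilde S\Lambda_+^3-\Lambda_-^3\tilde S .
\]
Hence, on $\cE$,
\[
U^{-1}e_+=e^{-t\Lambda_+^3}e_+,\qquad \ell U=\ell e^{t\Lambda_+^3},\qquad
\tilde S=e^{-t\Lambda_-^3}Se^{t\Lambda_+^3}.
\]
For $n\ge0$, $\hat w_n$ is the coefficient of $e^{i(n+1/2)x}$ in $\sigma we_+=(\frac12-L(t))e_+$.
Therefore
\[
\hat w_n=\ell S^n(\tfrac12-L(t))e_+=\ell U\tilde S^n(\tfrac12-L_0)U^{-1}e_+
=\ell\big(e^{t(\Lambda_+^3-\Lambda_-^3)}S\big)^n(\tfrac12-L_0)e_+ .
\]
Since $\Lambda_+^3-\Lambda_-^3=i(3L_0^2+\frac14)$, this is \eqref{formula}.

(ii) By (i), the inner supremum is finite for $T<T_+$. If $T_+<\infty$, then by
Proposition \ref{p-bound} and local existence, $\|w\|_{L^2}$ is unbounded on $[0,T_+)$. The inner
supremum is then infinite for $T\ge T_+$.

(iii) By \eqref{U}, $(K_{w(t)}Uf,Uf)=\{UL_0f,Uf\}=(K_{w_0}f,f)$. So $K_{w(t)}\ge0$ on $(T_-,T_+)$.
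Next, $f_1=-Hwe_+=-(\cH[w]+i\mu)e_+$. The function $w-i\cH[w]$ has nonnegative spectrum and mean
$\mu$, so its cube has mean $\mu^3$. Taking the real part gives
$3\langle w\,\cH[w]^2\rangle=\langle w^3\rangle-\mu^3$. Thus
\[
I_1+\tfrac23\mu^3=\|we_+\|_{1/2}^2-\tfrac13\langle w^3\rangle
=\tfrac23\|we_+\|_{1/2}^2+\tfrac13(K_w\,we_+,we_+)\ge\tfrac13\langle w^2\rangle .
\]
The left side is conserved, so $w$ is bounded in $L^2$. Proposition \ref{p-bound} gives the Sobolev
bounds and hence global existence. The statement on \eqref{bilG} follows from Theorem \ref{th-eq}.

(iv) The form $(K_{w_0}f,h)$ is now an equivalent inner product on $H^{1/2}$. For this product,
$L_0^{-1}=K_{w_0}^{-1}\sigma$ is compact and self-adjoint. So $E(t)=e^{it(3L_0^2+1/4)}$ is unitary
and diagonal in a fixed orthonormal basis. If $y(t)$ is almost periodic in $H^{1/2}$, then so is
$E(t)Sy(t)$. Indeed, $Sy(t)$ is a uniform limit of trigonometric polynomials in $t$ whose
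coefficients are finite combinations of basis vectors. By induction, each $W_n$ is almost periodic.
By (iii), the Fourier series of $w$ converges in every Sobolev norm uniformly in $t$, and the claim
follows.
\end{proof}

\begin{remark}
Since $|\partial_x|\ge\frac12$ on $\cE$, part (iii) applies to all data with $w_0\le\frac12$,
however large their norms are.
\end{remark}

\subsection{Breakdown}

Let $0<r<1$ and $0<\delta<1/(1-r)$, and put
\[
\kappa=\frac{1+r}{1-r},\qquad \nu=\frac{\kappa}{1+4r\delta^2},\qquad
\Omega=3\nu^2-3\nu\kappa+1,\qquad b(t)=\delta\big[(1-r)^2-12i\nu rt\big].
\]

\begin{theorem}\label{th-blow}
The entire function
\begin{equation}\label{Gblow}
G=e^{i(\nu x+\nu^3t)/2}\big(z^{-1}+b(t)-rz\big),\qquad z=e^{i(x+\Omega t)},
\end{equation}
solves \eqref{bilG} for all $t$. It is admissible exactly for
\[
|t|<T:=\frac{(1+r)\sqrt{1-\delta^2(1-r)^2}}{12\nu r\delta}.
\]
The function $w=i\partial_x\ln(G/G^*)$ solves \eqref{w} for $|t|<T$, and $\|w\|_{L^2}\to\infty$ as
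$|t|\uparrow T$. For every $\epsilon>0$, one can choose $r$ and $\delta$ so that
$|\partial_x|-w(\cdot,0)\ge-\epsilon$ on $\cE$.
\end{theorem}

\begin{proof}
Put $Q(d)=\nu^3+\Omega d-(\nu+d)^3$. On the term $z^j$ of $G$ and the term $z^l$ of $G^*$, the
operator $D_t+D_x^3$ produces the factor $iQ(j-l)$, apart from the derivatives of $b$ and $b^*$.
We have $Q(0)=0$ and
\[
Q(-1)=-rQ(1)=\frac{6\nu r}{1-r},\qquad Q(-2)+r^2Q(2)=6(1-r)^2(\kappa-\nu).
\]
The coefficients of $z^{\pm2}$ in \eqref{bilG} vanish because $Q(0)=0$. Those of $z$ and $z^0$ are
\begin{align*}
b_t+rb_t^*+iQ(-1)(b+b^*)&=-12i\nu r\delta(1-r)+12i\nu r\delta(1-r)=0,\\
b_tb^*-bb_t^*+iQ(-2)+ir^2Q(2)&=6i(1-r)^2(\kappa-\nu-4\nu r\delta^2)=0 .
\end{align*}
The coefficient of $z^{-1}$ is minus the conjugate of that of $z$. So \eqref{bilG} holds.

Write $1+bz-rz^2=(1-s_1z)(1-s_2z)$. This polynomial has a zero on $|z|=1$ exactly when
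$b=rz-z^{-1}$ for such a $z$, that is, when $b$ lies on the ellipse
\[
\frac{(\re b)^2}{(1-r)^2}+\frac{(\im b)^2}{(1+r)^2}=1 .
\]
By continuity from $b=0$ and from large $b$, the unit disc contains no zero for $b$ inside the
ellipse and one zero for $b$ outside. The point $b(t)$ is inside exactly for $|t|<T$. For these
times
\[
w=-\nu+\sum_{j=1}^2\frac{1-|s_j|^2}{|1-s_jz|^2}
\]
solves \eqref{w} by Theorem \ref{th-eq}. As $|t|\uparrow T$, one $|s_j|$ tends to $1$ and the other
to $r$, so $\|w\|_{L^2}\to\infty$.

It remains to prove the last statement. As $\delta\to0$, the data converge uniformly to
\[
w_*=2h-\kappa,\qquad h=\sum_{n\in\mathbb Z}r^{|n|}e^{2inx}>0 .
\]
The coefficient of $e^{2inx}$ in $2h^2$ is $(2|n|+\kappa+\kappa^{-1})r^{|n|}$. Hence
$|\partial_x|h=(w_*-\kappa^{-1})h$. For $\eta>0$, the operator $e^{-\eta|\partial_x|}$ is convolution
on $\mathbb R$ with a positive even kernel. The inequality
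\[
2|f(x)f(y)|\le|f(x)|^2\frac{h(y)}{h(x)}+|f(y)|^2\frac{h(x)}{h(y)}
\]
therefore gives
$(e^{-\eta|\partial_x|}f,f)\le\langle|f|^2h^{-1}e^{-\eta|\partial_x|}h\rangle$ for $f\in\cE$.
The two sides agree at $\eta=0$. Differentiating there yields
$(|\partial_x|f,f)\ge\langle(w_*-\kappa^{-1})|f|^2\rangle$, that is, $K_{w_*}\ge-\kappa^{-1}$.
Now choose $r$ with $\kappa^{-1}<\epsilon/2$, and then $\delta$ with
$\sup|w(\cdot,0)-w_*|<\epsilon/2$.
\end{proof}

\begin{remark}
For $|t|>T$ the function \eqref{Gblow} is again regular, and $w$ is real analytic with mean
$-\nu\neq0$. By Theorem \ref{th-eq}(ii), the corresponding $q$ is smooth but does not solve
\eqref{nl}. Also, $w(\cdot,0)\to1$ in $C^\infty$ as $r,\delta\to0$. So for $a=1/3$, equation
\eqref{nl} has blow-up solutions whose initial $q_x$ is $2\pi$-periodic and arbitrarily small.
\end{remark}

\section{Concluding remarks}\label{sec-6}

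A BO-type bilinear equation and its nonlinear form are equivalent on admissible tau functions, in
the periodic case as well as on the line. Admissibility, however, is not preserved by the bilinear
flow in general. For Hietarinta's equation \eqref{bil}, Theorem \ref{th-sol} determines when it holds
uniformly for solitons. Theorems \ref{th-ivp} and \ref{th-blow} give the optimal lower bound on
$|\partial_x|-w_0$ that guarantees it for periodic data.

Several questions remain. The conditions \eqref{order} are only shown to be sufficient. The
condition $|\partial_x|-w_0\ge0$ is not necessary for an individual solution to be global, as large
constants show. For the remaining data, Theorem \ref{th-ivp}(ii) is exact, but we have not reduced
it to a condition on the spectrum of $L_0$. Finally, we have not treated the initial value problem
for general decaying data on the line.

\end{document}
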